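\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.15in]{geometry}

\newtheorem{teo}{Theorem}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tod}{\stackrel{d}{\to}}

\title{Note on an oblique projection behind distribution free tests
for discrete distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khmaladze (2013) showed that the components of Pearson's chi-square
statistic can be mapped, without loss of information, to an
asymptotically distribution free vector. The usual proofs construct a
unitary operator which carries one unit vector $q$ to another, $r$. We
prove the theorem without such an operator. The transformation, as it
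is written, is a projection $A$ with $Aq=Ar$, and the proof comes down
to the line
\[
A(I-qq^T)A^T=A(I-rr^T)A^T=I-rr^T.
\]
The same line covers any number of estimated parameters, where it
replaces an induction over a sequence of reflections.
\end{abstract}

\noindent\textit{Key words and phrases.} Pearson's residuals, Khmaladze
rotation, oblique projections, Householder reflections, estimated
parameters.

\section{Introduction}\label{sec1}
This note started from the question of how much of the geometry in
\citet{Khm13} is needed for its conclusion. That paper produced a whole
class of asymptotically distribution free tests for a discrete
distribution. Its main theorem is proved by choosing two orthonormal
bases in a plane, building a unitary operator from them, extending the
operator to the whole space and computing its explicit form.

A shorter route is indicated in a remark of the same paper: the operator
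is a reflection, of the kind used by \citet{Hou}. This form of the method
was extended to empirical processes by \citet{Khm16}. The shortest proof
known to us is the one based on it, as written out in
\citet[Section~2.2.2]{Rob}. One shows that the reflection is orthogonal
and exchanges two given unit vectors, and deduces that it conjugates one
covariance matrix into the other. Each estimated parameter calls for one
more reflection, constructed from the preceding ones; for a recent
instance see \citet*{CKL}.

Closely related formulas occur in regression, where the search for
uncorrelated residuals goes back at least to \citet{The}. In particular,
\citet{EG} obtained, in that setting, the expressions (\ref{first}) and
(\ref{Ahat}) below, with coordinate vectors as the target. They derive
them from Householder's algorithm. In the nonsingular case they also give
a proof without reflections, by assuming the form of the answer and
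solving for its coefficients. Closed forms for products of reflections
are familiar in numerical linear algebra as well; see \citet{SB}. Thus we
claim no new transformation. What we offer is a simpler reason why the
known one works.

Let $p_1,\ldots,p_m$, $m\ge2$, be positive probabilities with sum $1$,
and let $\nu_{1n},\ldots,\nu_{mn}$ be the counts in $n$ independent
trials. Write $\sqrt p=(\sqrt{p_1},\ldots,\sqrt{p_m})^T$, and let $Y_n$
have coordinates
\[
Y_{in}=\frac{\nu_{in}-np_i}{\sqrt{np_i}},\qquad i=1,\ldots,m.
\]
Throughout, $X$ is a standard normal vector in $\mathbb R^m$. We have
$\ip{Y_n}{\sqrt p}=0$, and the multinomial central limit theorem
[see, e.g., \citet[Chapter~17]{vdV}] states that
\begin{equation}\label{clt}
Y_n\tod X-\ip{X}{\sqrt p}\sqrt p.
\end{equation}
In statistical terms, the result to be proved is the following.

\begin{prop}[\citealp{Khm13}]
Let $r\ne\sqrt p$ be a unit vector, for instance
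$r=(1,\ldots,1)^T/\sqrt m$. Then
\begin{equation}\label{zn}
Z_n=Y_n-\frac{\ip{Y_n}{r}}{1-\ip{\sqrt p}{r}}\,(r-\sqrt p)
\ \tod\ X-\ip Xr r,
\end{equation}
and $Y_n$ can be recovered from $Z_n$.
\end{prop}

Hence the limit distribution of any fixed continuous function of $Z_n$
does not involve $p$. If $r=\sqrt p$, no transformation is needed and we
put $Z_n=Y_n$.

The proposition follows from Theorem~\ref{main} in Section~\ref{sec2}.
Section~\ref{sec3} treats estimated parameters, and Section~\ref{sec4}
compares the argument with the one by reflections. Besides (\ref{clt}),
the proofs use only that linear maps preserve normality and convergence
in distribution, and that a centered Gaussian law is determined by its
covariance matrix.

\section{Underlying oblique projection}\label{sec2}
Let $q\ne r$ be unit vectors in $\mathbb R^m$. The vectors
\[
Y=X-\ip Xq q\qquad\mbox{and}\qquad X-\ip Xr r
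\]
have covariance matrices $I-qq^T$ and $I-rr^T$. A linear map which takes
the same value at $q$ and at $r$ therefore gives them the same
distribution. If it also leaves the second vector where it is, then it
gives the first vector the distribution of the second.

The map in (\ref{zn}) is of this kind. Since $1-\ip qr=\ip{r-q}r$, it is
\[
Ax=x-\frac{\ip xr}{\ip{r-q}r}\,(r-q),
\]
the projection along $r-q$ onto the hyperplane orthogonal to $r$.
Directly from this formula, $\ip{Ax}r=0$ for all $x$, and
\begin{equation}\label{two}
\mbox{(a)}\quad Aq=Ar,\qquad\qquad
\mbox{(b)}\quad Ax=x\ \mbox{ if }\ \ip xr=0;
\end{equation}
for (a), put $x=r-q$. Write $r_{\perp q}=r-\ip qr q$ and
$q_{\perp r}=q-\ip qr r$.

\begin{teo}[\citealp{Khm13}, Theorem 1]\label{main}
\textup{(i)} The vector
\begin{equation}\label{xprime}
X'=X-\ip Xq(q-r)-\frac{\ip X{r_{\perp q}}}{1-\ip qr}\,(r-q)
\end{equation}
is standard normal.

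\textup{(ii)} The vector
\[
Z=AY=Y-\frac{\ip Yr}{1-\ip qr}\,(r-q)
\]
satisfies $Z=X'-\ip{X'}r r$.
\end{teo}

\begin{proof}
By (a), $Aqq^TA^T=Arr^TA^T$. By (b), $A(I-rr^T)=I-rr^T$, and the same
holds for the transpose $(I-rr^T)A^T$. Hence
\begin{equation}\label{line}
EZZ^T=A(I-qq^T)A^T=A(I-rr^T)A^T=I-rr^T.
\end{equation}
Since $\ip X{r_{\perp q}}=\ip Xr-\ip Xq\ip qr=\ip Yr$, formula
(\ref{xprime}) reads
\begin{equation}\label{split}
X'=Z+\ip Xq r.
\end{equation}
As $Z$ is orthogonal to $r$, this gives (ii). The variable $\ip Xq$ has
variance $1$ and is uncorrelated with $Y$, hence with $Z$. So
$EX'X'^T=(I-rr^T)+rr^T=I$, which is (i).
\end{proof}

For the convergence in the proposition, (\ref{clt}) and (\ref{line}) with
$q=\sqrt p$ are already enough. For the recovery of $Y_n$, note that
$Ax=0$ forces $x$ to be a multiple of $r-q$, while $\ip{r-q}q\ne0$. Thus
$A$ is one-to-one on the hyperplane orthogonal to $q$, which contains
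$Y_n$. The proposition is proved.

\begin{rem}
For $q\ne\pm r$ the original statement also writes $X'$ and $Z$ as the
images of $X$ and $Y$ under
\[
I_{\mathcal L^*}+U,\qquad
U=rq^T+q_{\perp r}r_{\perp q}^T/\|r_{\perp q}\|^2,
\]
where $I_{\mathcal L^*}$ is the orthogonal projector on
$\mathcal L^*=\{q,r\}^\perp$. This too follows from (\ref{two}). Let $T$
be the linear map with $Tq=r$ and $Tx=Ax$ for $x$ orthogonal to $q$. Then
$Z=TY$ and, by (\ref{split}), $X'=TX$. Now $T$ fixes $\mathcal L^*$
pointwise by (b), and by (a) and (b)
\[
Tr_{\perp q}=Ar_{\perp q}=Aq_{\perp r}=q_{\perp r}.
\]
So $T$ and $I_{\mathcal L^*}+U$ agree on $\mathcal L^*$, $q$ and
$r_{\perp q}$, which span $\mathbb R^m$.
\end{rem}

The choice $r=(1,0,\ldots,0)^T$ in the proposition gives independent
limits.

\begin{cor}[\citealp{Khm13}, Corollary 2]
The variables
\begin{equation}\label{first}
Z_{in}=Y_{in}+\frac{\sqrt{p_i}}{1-\sqrt{p_1}}\,Y_{1n},
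\qquad i=2,\ldots,m,
\end{equation}
converge jointly in distribution to $m-1$ independent $N(0,1)$ variables.
\end{cor}

The plus sign agrees with formula (5) of \citet{Khm13}; the minus sign in
the display following that formula is a misprint.

\section{The case of several estimated parameters}\label{sec3}
Suppose that $p_i=p_i(\theta)$ with $\theta\in\mathbb R^\kappa$, and let
$\hat Y_n$ be the vector $Y_n$ computed at an estimator $\hat\theta_n$.
As in Theorem~3 of \citet{Khm13}, our hypothesis is that
\begin{equation}\label{hyp}
\hat Y_n\tod\hat Y=X-QQ^TX,
\end{equation}
where $Q=(q_0,\ldots,q_\kappa)$ has orthonormal columns. For maximum
likelihood in a regular family these columns are $\sqrt{p(\theta)}$ and
the orthonormalized partial derivatives of $\sqrt{p(\theta)}$. Fix any
$m\times(\kappa+1)$ matrix $R=(r_0,\ldots,r_\kappa)$ with orthonormal
columns. The limit we wish to reach is
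\[
\hat Z=X-RR^TX.
\]

\citet{Khm13} gives two ways of reaching it. For the first, let
$\hat{\mathcal L}$ be the span of the columns of $Q$ and $R$ together.
Let $a_1,\ldots,a_s$ complete the columns of $Q$ to an orthonormal basis
of $\hat{\mathcal L}$, and let $b_1,\ldots,b_s$ do the same for $R$.
Theorem~3 of that paper is the case $\kappa=1$ of the next statement.

\begin{teo}\label{bases}
Under (\ref{hyp}), for every choice of the two bases,
\[
\hat Y_n-\sum_{j=1}^s\ip{\hat Y_n}{a_j}(a_j-b_j)\tod\hat Z.
\]
\end{teo}

\begin{proof}
Write the left-hand side as $B\hat Y_n$, and let $\Pi$ be the orthogonal
projector on $\hat{\mathcal L}^\perp$. Since $B\Pi=\Pi$ and $Ba_j=b_j$,
the covariance matrix of $B\hat Y$ is
\[
B(I-QQ^T)B^T=B\Bigl(\Pi+\sum_j a_ja_j^T\Bigr)B^T
=\Pi+\sum_j b_jb_j^T=I-RR^T.\qedhere
\]
\end{proof}

This is only a shortening of the original covariance calculation: we
apply it to $B$ itself and so omit the auxiliary unitary operator. The
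second way, a recursive product of $\kappa+1$ reflections, is the one
used by \citet{Rob} and \citet{CKL}. Here the idea of Section~\ref{sec2}
removes the recursion. Put
\begin{equation}\label{Ahat}
D=R-Q,\qquad G=R^TD=I-R^TQ,\qquad \hat A=I-DG^-R^T,
\end{equation}
where $G^-$ is any matrix with $GG^-G=G$. If $G$ is invertible, then
$G^-=G^{-1}$ and $\hat AD=D-DG^{-1}G=0$ at once. The lemma is needed only
to include singular $G$.

\begin{lemma}\label{lem}
If $Gt=0$ or $G^Tt=0$, then $Dt=0$. Consequently $\hat AD=0$.
\end{lemma}

\begin{proof}
We have $D^TD=G+G^T$, so that $\|Dt\|^2=2t^TGt=2t^TG^Tt$. This proves the
first claim. Applied to the columns of $I-G^-G$, it gives
$\hat AD=D(I-G^-G)=0$.
\end{proof}

\begin{teo}\label{block}
Under (\ref{hyp}), $\hat A\hat Y_n\tod\hat Z$. The map $\hat A$ is
one-to-one on $\{y:Q^Ty=0\}$.
\end{teo}

\begin{proof}
We have $\hat AQ=\hat AR$, and $\hat Ax=x$ if $R^Tx=0$. Exactly as in
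(\ref{line}),
\[
\hat A(I-QQ^T)\hat A^T=\hat A(I-RR^T)\hat A^T=I-RR^T,
\]
which proves the convergence. If $\hat Ay=0$, then $y=Dt$ for some $t$.
If also $Q^Ty=0$, then $G^Tt=-Q^TDt=0$, and $y=0$ by Lemma~\ref{lem}.
\end{proof}

\begin{rem}
In practice $Q=Q(\theta)$ is replaced by $Q(\hat\theta_n)$. By Slutsky's
lemma the limit in Theorem~\ref{block} is unchanged, provided that
$\hat\theta_n$ is consistent and that, at the true value, $Q(\cdot)$ is
continuous and $G$ is invertible.
\end{rem}

\section{On comparison with reflections}\label{sec4}
The proof by reflection introduces the matrix
\[
H=I-\frac{2(r-q)(r-q)^T}{\|r-q\|^2}.
\]
It needs four facts: that $H^TH=I$, that $\|r-q\|^2=2(1-\ip qr)$, that
$Hq=r$, and that $HY$ reduces to the stated formula for $Z$. None of them
is hard, but none is used in Section~\ref{sec2}. There we work with the
stated formula itself, and the two properties (\ref{two}) are read off by
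substitution. That the map $X\mapsto X'$ is orthogonal comes out as a
consequence, being equivalent to part (i) of Theorem~\ref{main}.

The argument also assumes less. The line (\ref{line}) does not use
$\|q\|=1$, only $\ip qr\ne1$. For example, let $p_1,\ldots,p_m$ be the
probabilities of only some of the cells, with sum less than $1$. The
limit of $Y_n$ still has covariance matrix $I-qq^T$ with $q=\sqrt p$, and
so the convergence (\ref{zn}) holds with the same proof, although $A$ is
no longer one-to-one on the support of this limit. No unitary operator
could give this result, because $I-qq^T$ now has rank $m$ and $I-rr^T$
has rank $m-1$.

It remains to confirm that Theorem~\ref{block} concerns the same
transformation as the recursion. Nothing above depends on this. Put
$V_{-1}=I$ and $V_j=H_jV_{j-1}$ for $j=0,\ldots,\kappa$, where
\[
w_j=r_j-V_{j-1}q_j,\qquad H_j=I-2w_jw_j^T/\|w_j\|^2,
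\]
and $H_j=I$ if $w_j=0$. The usual induction shows that $V_j$ is
orthogonal and $V_jq_i=r_i$ for $i\le j$: the reflection $H_j$ exchanges
$V_{j-1}q_j$ and $r_j$, and it fixes each $r_i=V_{j-1}q_i$, $i<j$, which
is orthogonal to both.

Moreover, every $V_jx-x$ lies in the column space of $D$. Indeed, if this
is so for $V_{j-1}$, then that space contains
\[
w_j=(r_j-q_j)-(V_{j-1}q_j-q_j),
\]
and $H_j$ moves vectors only along $w_j$. Since $\hat AD=0$, it follows
that $\hat AV_\kappa=\hat A$. If $Q^Ty=0$, then $R^TV_\kappa y=0$, and
therefore
\[
V_\kappa y=\hat AV_\kappa y=\hat Ay.
\]
Thus $V_\kappa\hat Y=\hat A\hat Y$: on the residuals, the whole product
of reflections acts as the single projection (\ref{Ahat}).

\end{document}
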